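\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\re}{Re}

\begin{document}
\title[Matrix completion by rounding and exchange]
{Continuous wavelet filters, rounding,
and the exchange of a basis vector}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 42C40; Secondary 46L99, 55R25}

\begin{abstract}
Packer and Rieffel used the cancellation theorem for vector bundles to prove
that a continuous low-pass filter on $\mathbb T^n$ with $q$ channels has
continuous high-pass filters when $q=2$ or $n<2q-1$. We give a short proof of
their theorem by linear algebra. The filter is interpolated from finitely many
samples, and one vector of an orthonormal basis is then exchanged three times.
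No bundles, homotopies, Sard's theorem or Householder matrices are needed, and
the same exchange gives their assertion about smooth filters. We also shorten
their counterexample, and extend it to all $q\geq3$ and $n\geq 2q-1$.
\end{abstract}
\maketitle

To pass from a scaling function to its wavelets, one must supplement the
low-pass filter with $q-1$ high-pass filters, where $q$ is the absolute value
of the determinant of the dilation matrix. This amounts to extending a unit
vector in $\mathbb C^q$, which depends on a point of an $n$-torus, to an
orthonormal basis. The task is known as the matrix completion problem. Packer
and Rieffel proved in theorem 3.1 of \cite{PR} that it has a {\bf continuous}
solution for every continuous low-pass filter if $q=2$ or $n<2q-1$. They also
proved that, for a smooth filter, a continuous solution can always be replaced
by a smooth one. Our purpose is to give a simpler proof of this theorem.

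The earlier arguments for the range $n<2q-1$ are of two kinds. In \cite{PR} the
orthogonal complement of the filter is viewed as a stably free module. Swan's
theorem turns it into a vector bundle, and the cancellation theorem of
\cite{Hu} shows that the bundle is trivial. The second kind goes back to
Gr\"ochenig \cite{Gr}; see also chapter 3 of \cite{My} and theorem 5.15 of
\cite{Wo}. By the easy case of Sard's theorem, a smooth unit vector function
misses a point of the sphere $S^{2q-1}$, and on the punctured sphere one can
write down a completion. Jia and Micchelli \cite{JM} use Householder matrices
for such completions. A missed point is also the starting point for Gontier,
Levitt and Siraj-Dine \cite{GLS}, who combine a contraction to its antipode
with parallel transport. Very recently Lauritsen, Lewin and Oldenburg
(lemma 5.15 of \cite{LLO}) completed analytic vector functions by subdividing
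a deformation and multiplying explicit unitaries.

Arguments of the second kind require some regularity, since a continuous map
can fill the sphere. They can be adapted to continuous filters, and the
shortest proof that we can assemble from them has four ingredients: smooth
approximation, Sard's theorem, an explicit unitary matrix, and a perturbation
argument for returning to the given filter.

The proof below has two. The first is that one may exchange a vector of an
orthogonal basis for any vector not orthogonal to it, and then apply the
Gram--Schmidt process. This replaces both the explicit matrix and the
perturbation argument. The second is a one-line formula which approximates the
given function by convex combinations of $n+1$ of its values on a grid. This
replaces both the smooth approximation and Sard's theorem. The hypothesis
$n<2q-1$ then enters only through the fact that {\bf $n+1$ vectors cannot span
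$\mathbb R^{2q}$}.

Both ingredients are classical, and we claim only the way they are combined.
The first is the Steinitz exchange, a relative of the fact that nearby
projections are equivalent. The discrete parallel transport of \cite{GLS} is
a chain of similar small steps, and our vector $b$ points to the midpoint of
their contraction. The second is linear interpolation on Freudenthal's
triangulation \cite{Fr}, written in the integral form familiar from the
Lov\'asz extension \cite{Lo}, so that no triangulation has to be constructed.
Missing a point by piecewise linear approximation is the idea of the textbook
proof that $\pi_n(S^m)=0$ for $n<m$. The case $q=2$ and the passage from
continuous to smooth solutions are handled by the same ideas as in \cite{PR}.

In Sections 1 and 2 we translate filters into vector-valued functions and
prove the exchange property. Section 3 contains the theorem and its proof.
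These three sections rely on none of the works cited. In Section 4, which is
not needed for the theorem, we use Bott's computation of two homotopy groups to
show that the hypothesis on $n$ and $q$ can never be weakened. The case $n=5$,
$q=3$ of this is the example in section 4 of \cite{PR}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Finite subgroups of $\mathbb T^n$, and fields of vectors}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let $F$ be a subgroup of order $q$ of $\mathbb T^n=\mathbb R^n/\mathbb Z^n$,
and let $\Lambda$ be its preimage in $\mathbb R^n$. Since $qF=0$, we have
$$
\mathbb Z^n\subseteq\Lambda\subseteq q^{-1}\mathbb Z^n .
$$
(For a dilation matrix $A$ one takes $\Lambda=(A^T)^{-1}\mathbb Z^n$.) As in
\cite{PR}, write $\mathcal B=C(\mathbb T^n)$, let $\mathcal A$ be the
subalgebra of $F$-invariant functions, and put
$$
\langle f,g\rangle_{\mathcal A}(x)=q^{-1}\sum_{w\in F}f(x+w)\overline{g(x+w)}
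\qquad(f,g\in\mathcal B).
$$
This form takes values in $\mathcal A$ and is sesquilinear over $\mathcal A$.

By a {\bf field} we mean an element of $\mathcal A^q$, that is, a continuous
$\Lambda$-periodic map $\mathbb R^n\to\mathbb C^q$. For fields $u,v$ we write
$(u,v)=\sum u_j\bar v_j$ and $|u|=(u,u)^{1/2}$. These are functions, and
inequalities between them are meant at every point. ``Smooth'' means infinitely
differentiable.

We recall the usual polyphase decomposition. Choose characters
$\chi_1,\dots,\chi_q$ of $\mathbb T^n$ whose restrictions to $F$ are the $q$
characters of $F$. The orthogonality relations on $F$ give
$\langle\chi_j,\chi_k\rangle_{\mathcal A}=\delta_{jk}$. So for each $x$ the $q$
functions $w\mapsto\chi_j(x+w)$ form an orthonormal basis of $\mathbb C^F$,
for normalized counting measure. Expanding $w\mapsto f(x+w)$ in this basis and
setting $w=0$, we find that
$f=\sum_j\langle f,\chi_j\rangle_{\mathcal A}\,\chi_j$. We have proved:

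\begin{proposition}\label{poly}
The map $\Phi u=q^{1/2}\sum_j u_j\chi_j$ is a bijection from the set of fields
onto $\mathcal B$, with inverse
$f\mapsto(q^{-1/2}\langle f,\chi_j\rangle_{\mathcal A})_j$. It satisfies
$\langle\Phi u,\Phi v\rangle_{\mathcal A}=q\,(u,v)$, and $\Phi u$ is smooth
exactly when $u$ is.
\end{proposition}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Filter functions, completions, and the exchange property}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We keep the normalizations of \cite{PR}. As in the theorem proved there, we
impose no condition of Cohen's type.

\begin{definition}
A {\bf low-pass filter} is a function $m_0\in\mathcal B$ with $m_0(0)=q$ and
$\langle m_0,m_0\rangle_{\mathcal A}=q$. A {\bf high-pass family} for $m_0$
consists of $m_1,\dots,m_{q-1}\in\mathcal B$ such that
$$
\langle m_j,m_k\rangle_{\mathcal A}=q\,\delta_{jk}\qquad(0\leq j,k\leq q-1).
$$
\end{definition}

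\begin{definition}
A {\bf completion} of a nowhere zero field $u$ is a list of fields
$v_1,\dots,v_{q-1}$ such that $u/|u|,v_1,\dots,v_{q-1}$ is an orthonormal
basis of $\mathbb C^q$ at every point.
\end{definition}

Thus filters and completions are continuous by definition. By Proposition
\ref{poly}, a low-pass filter has the form $m_0=\Phi u$ with $|u|=1$, and
$\Phi$ identifies the completions of $u$ with the high-pass families for $m_0$.

\begin{proposition}[Exchange]\label{exch}
Let $u$ and $g$ be fields such that $(u,g)$ is nowhere zero. If $g$ has a
completion, then so does $u$. If in addition $u$ is smooth, then it has a
smooth completion.
\end{proposition}

\begin{proof}
Let $v_1,\dots,v_{q-1}$ complete $g$. At each point these vectors span
$g^\perp$, which does not contain $u$. So $\det(u,v_1,\dots,v_{q-1})$ is
nowhere zero. Apply the Gram--Schmidt process pointwise to
$u,v_1,\dots,v_{q-1}$, in this order. The process is a smooth map on the set of
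ordered bases of $\mathbb C^q$, so it produces fields, and these complete $u$.

If $u$ is smooth, first replace the $v_j$'s by uniformly close smooth fields,
obtained by convolution. Since $\mathbb R^n/\Lambda$ is compact, the
determinant remains nowhere zero, and the process now produces smooth fields.
\end{proof}

\medskip
Note that $u$ need not be close to $g$. This is why a fixed number of exchanges
will be enough.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Obtaining high-pass filters in three exchanges}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We can now prove theorem 3.1 of \cite{PR} in full.

\begin{theorem}[Packer--Rieffel]\label{main}
Let $F$ be a subgroup of $\mathbb T^n$ of order $q$, and let $m_0$ be a
continuous low-pass filter for $F$.
\begin{enumerate}
\item[(a)] If $q=2$ or $n<2q-1$, then $m_0$ has a continuous high-pass family.
In particular, it has one for every $q$ when $n\leq4$.
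\item[(b)] For any $n$ and $q$, if $m_0$ is smooth and has a continuous
high-pass family, then it has a smooth one.
\end{enumerate}
\end{theorem}

\begin{proof}
Write $m_0=\Phi u$ with $|u|=1$. We must complete $u$. Part (b) is Proposition
\ref{exch} with $g=u$. If $q=2$, the field with components $-\bar u_2$ and
$\bar u_1$ completes $u$. If $q=1$ there is nothing to find. It remains to
treat the case $n+1<2q$, which includes $n\leq4$, $q\geq3$.

By uniform continuity there is a positive multiple $N$ of $q$ such that
$|u(x)-u(y)|<1$ whenever $\|x-y\|_\infty\leq1/N$. For $0\leq t<1$ round $x$ to
the grid point
$$
r_t(x)=N^{-1}\bigl(\lfloor Nx_1+t\rfloor,\dots,\lfloor Nx_n+t\rfloor\bigr),
$$
and set
$$
g(x)=\int_0^1u(r_t(x))\,dt .
$$
Then $g$ is a field. It is periodic because $N\Lambda\subseteq\mathbb Z^n$, so
that $r_t(x+w)=r_t(x)+w$ for $w\in\Lambda$. It is continuous because
$r_t(x)=r_t(y)$ for all $t$ outside a set of length at most
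$N\sum_i|x_i-y_i|$. Since $\|r_t(x)-x\|_\infty\leq1/N$, we have $|g-u|<1$. In
particular $g$ is nowhere zero.

As $t$ runs over $[0,1)$, each of the $n$ coordinates of $r_t(x)$ jumps at most
once. So $g(x)$ is a convex combination of at most $n+1$ vectors from the
finite set $u(N^{-1}\mathbb Z^n)$. Since $n+1<2q$, the range of $g$ lies in a
finite union of proper real subspaces of $\mathbb C^q=\mathbb R^{2q}$. Choose a
unit vector $e$ outside this union. Then $g(x)$ and $e$ are linearly
independent over $\mathbb R$ for every $x$, so $|g|+\re(g,e)>0$ by the strict
Cauchy--Schwarz inequality. Hence the field $b=g+|g|e$ satisfies
\begin{align*}
\re(b,e)&=|g|+\re(g,e)>0,\\
\re(g,b)&=|g|\bigl(|g|+\re(g,e)\bigr)>0,
\end{align*}
while $\re(u,g)\geq1-|g-u|>0$.

The constant field $e$ has a constant completion. Three applications of
Proposition \ref{exch} now give completions of $b$, of $g$, and of $u$.
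\end{proof}

\medskip
Once $N$ and the samples of $u$ are known, this proof is a finite recipe. The
only search involved is for $e$, and one can find it by testing the vectors
$(1,s,\dots,s^{2q-1})\in\mathbb R^{2q}$ for $s=1,2,\dots$ and then normalizing.
Indeed, a proper subspace contains at most $2q-1$ of these vectors, because a
nonzero polynomial of degree at most $2q-1$ has at most that many roots. (This
also proves that finitely many proper subspaces cannot cover
$\mathbb R^{2q}$.) We do not assert that $N$ and $e$ can be chosen to depend
continuously on $m_0$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Low-pass filters which cannot be completed}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The example in \cite{PR} starts from a classical obstruction on $S^5$. It is
carried to $\mathbb T^5$ by a clutching construction, an explicit path of
unitaries, a classifying space, and a splitting of the suspension of
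$\mathbb T^4$. We too take the obstruction on the sphere as known, but we pass
between the torus and the sphere just by multiplying matrices. The principle
behind this step, that homotopy groups can be detected on tori, goes back to
Fox \cite{Fo}.

Let $\mathcal U_q$ be the group of $q\times q$ unitary matrices. The facts we
quote are due to Bott \cite{Bo1}, \cite{Bo2}: for $q\geq2$,
\begin{equation}\label{bott}
\pi_{2q-2}(\mathcal U_q)=0,\qquad
\pi_{2q-2}(\mathcal U_{q-1})\cong\mathbb Z/(q-1)!\,\mathbb Z .
\end{equation}

\begin{theorem}
Let $q\geq3$ and $n\geq2q-1$. For every subgroup $F$ of $\mathbb T^n$ of order
$q$ there is a smooth low-pass filter with no continuous high-pass family.
\end{theorem}

\begin{proof}
Use coordinates on $\mathbb R^n$ relative to a basis of $\Lambda$, so that
fields have period $1$ in each variable. Put $d=2q-1$, let $S^d$ be the unit
sphere of $\mathbb C^q$, and now let $e=q^{-1/2}(1,\dots,1)$. If a field $u$
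has $|u|=1$ and $u(0)=e$, then $\Phi u(0)=q$, so $\Phi u$ is a low-pass filter.

Let $p:[0,1]^d\to S^d$ be a quotient map which collapses the boundary to $e$
and makes no other identifications. Extend $p$ periodically to $\mathbb R^d$,
and define $u(y)=p(y_1,\dots,y_d)$ for $y\in\mathbb R^n$. Suppose that $u$ has
a completion $v_1,\dots,v_{q-1}$. For $y\in\mathbb R^d$ let $M(y)$ be the
matrix whose columns are the values of $u,v_1,\dots,v_{q-1}$ at $(y,0)$. Then
$U(y)=M(y)M(0)^{-1}$ is continuous, periodic and unitary, and $U(y)e=p(y)$.

Write $y^{(k)}$ for $y$ with its $k$-th coordinate changed to $0$. For
$k=1,\dots,d$ in turn, replace
$$
U(y)\quad\text{by}\quad U(y)\,U(y^{(k)})^{-1}.
$$
This preserves all the properties just listed, because
$U(y^{(k)})e=p(y^{(k)})=e$. It makes $U=I$ on the hyperplane $y_k=0$. If $U=I$
already held on the hyperplane $y_j=0$, then it still does, since that
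hyperplane contains $y^{(k)}$ whenever it contains $y$. After $d$ steps,
periodicity shows that $U=I$ on the whole boundary of $[0,1]^d$.

Therefore $U=\sigma\circ p$ for a continuous map $\sigma:S^d\to\mathcal U_q$
with $\sigma(z)e=z$. Identify $\mathcal U_{q-1}$ with the stabilizer of $e$.
Since $\sigma(e)=I$, the map $V\mapsto\sigma(Ve)^{-1}V$ is a retraction of
$\mathcal U_q$ onto $\mathcal U_{q-1}$. So $\pi_{2q-2}(\mathcal U_{q-1})$
injects into $\pi_{2q-2}(\mathcal U_q)$, which contradicts \eqref{bott} when
$q\geq3$. Thus $u$ has no completion.

Finally, choose a smooth field $v$ with $|v-u|<1/2$, and put $h=v-v(0)+e$. Then
$h(0)=e$ and $|h-u|<1$, so $(u,h)$ is nowhere zero. By Proposition \ref{exch},
$h$ has no completion either. Hence $\Phi(h/|h|)$ is the required filter.
\end{proof}

\medskip
As with the example in \cite{PR}, we have not shown that these filters satisfy
Cohen's condition.

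\begin{thebibliography}{99}

\bibitem{Bo1} R.~Bott, \emph{The space of loops on a Lie group}, Michigan
Math. J. {\bf 5} (1958), 35--61.

\bibitem{Bo2} R.~Bott, \emph{The stable homotopy of the classical groups},
Ann. of Math. (2) {\bf 70} (1959), 313--337.

\bibitem{Fo} R.~H.~Fox, \emph{Homotopy groups and torus homotopy groups},
Ann. of Math. (2) {\bf 49} (1948), 471--510.

\bibitem{Fr} H.~Freudenthal, \emph{Simplizialzerlegungen von beschr\"ankter
Flachheit}, Ann. of Math. (2) {\bf 43} (1942), 580--582.

\bibitem{GLS} D.~Gontier, A.~Levitt and S.~Siraj-Dine, \emph{Numerical
construction of Wannier functions through homotopy}, J. Math. Phys. {\bf 60}
(2019), 031901; arXiv:1812.06746.

\bibitem{Gr} K.~Gr\"ochenig, \emph{Analyse multi-\'echelles et bases
d'ondelettes}, C. R. Acad. Sci. Paris S\'er. I Math. {\bf 305} (1987), 13--15.

\bibitem{Hu} D.~Husemoller, \emph{Fibre Bundles}, Graduate Texts in
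Mathematics 20, Springer, New York, 1975.

\bibitem{JM} R.-Q.~Jia and C.~A.~Micchelli, \emph{Using the refinement equation
for the construction of pre-wavelets V: Extensibility of trigonometric
polynomials}, Computing {\bf 48} (1992), 61--72.

\bibitem{LLO} A.~B.~Lauritsen, M.~Lewin and J.~Oldenburg, \emph{Well-posedness
of the geometric time-dependent Kohn--Sham equations on the torus}, preprint
(2026), arXiv:2612.07267.

\bibitem{Lo} L.~Lov\'asz, \emph{Submodular functions and convexity}, in
Mathematical Programming: The State of the Art, Springer, Berlin, 1983,
235--257.

\bibitem{My} Y.~Meyer, \emph{Wavelets and Operators}, Cambridge University
Press, Cambridge, 1992.

\bibitem{PR} J.~A.~Packer and M.~A.~Rieffel, \emph{Wavelet filter functions,
the matrix completion problem, and projective modules over $C(\mathbb T^n)$},
J. Fourier Anal. Appl. {\bf 9} (2003), 101--116; arXiv:math/0107231.

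\bibitem{Wo} P.~Wojtaszczyk, \emph{A Mathematical Introduction to Wavelets},
London Math. Soc. Student Texts 37, Cambridge University Press, Cambridge,
1997.

\end{thebibliography}

\end{document}
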